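\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\boxd}{\dim_{\mathrm{B}}}
\newcommand{\aso}{\dim_{\mathrm{A}}}
\newcommand{\low}{\dim_{\mathrm{L}}}
\newcommand{\haus}{\dim_{\mathrm{H}}}
\newcommand{\asospec}{\dim^{\theta}_{\mathrm{A}}}
\newcommand{\lowspec}{\dim^{\theta}_{\mathrm{L}}}
\newcommand{\pmax}{p_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Assouad type dimensions of Julia sets with critical points}
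\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Julia set of every rational map with a parabolic point has lower dimension $\min\{1,h\}$, where $h$ is its Hausdorff dimension. Fraser and Stuart obtained this, along with the Assouad dimension and the Assouad and lower spectra, for Julia sets free of critical points. We extend their other three formulae to all maps whose critical points in the Julia set are non-recurrent. The Assouad dimension remains $\max\{1,h\}$, but in the spectra the maximal petal number gives way to an effective petal number, which can be larger. In the absence of parabolic points, we show that the lower dimension is $h$ unless the postcritical set contains the boundary of a Fatou component. This exception is needed: a generic parameter in the boundary of the Mandelbrot set has a Julia set of Hausdorff dimension 2 and lower dimension 1.
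\end{abstract}

\tableofcontents

\section{Introduction}

The Hausdorff dimension $h$ of a Julia set measures the set as a whole. The Assouad and lower dimensions measure its thickest and thinnest parts, over all locations and scales. Fraser and Stuart \cite{FS} computed them for rational maps which have a parabolic point and no critical point in the Julia set, and found the values $\max\{1,h\}$ and $\min\{1,h\}$. They also determined the Assouad and lower spectra. Their proofs rest on the global measure formula of Stratmann and Urba\'nski \cite{SU}, which carries the same restriction on critical points. Our first result is that the formula for the lower dimension holds with \emph{no} hypothesis on the critical points. In fact every Julia set has lower dimension at least $\min\{1,h\}$. This is a sharp quantitative form of the theorem that Julia sets are uniformly perfect \cite{Hi,MR}, which amounts to positivity of the lower dimension.

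We then obtain the Assouad dimension and both spectra when the Julia set contains critical points, provided these are non-recurrent. For such maps Urba\'nski \cite{Ur} proved that $h<2$, and Przytycki and Urba\'nski \cite{PU} proved that the Julia set is porous, that is, its Assouad dimension is less than 2. We show that this dimension is $\max\{1,h\}$. The formulae of \cite{FS} for the spectra can fail as soon as a critical point lands on a parabolic point, and we identify the exponent which corrects them.

These results suggest that parabolic points might be the only reason for the lower dimension to fall below $h$. We prove this under a mild condition on the postcritical set, which holds for example for every infinitely renormalisable quadratic polynomial. In general it is false. For a generic parameter in the boundary of the Mandelbrot set there are no indifferent cycles and, by Shishikura's theorem \cite{Sh}, $h=2$. We show that suitable magnifications of such a Julia set nevertheless converge to a straight line.

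We work with tangents of the Julia set and make no use of conformal measures. The passage from tangents to dimensions comes from Furstenberg \cite{Fu} and from Fraser, Howroyd, K\"aenm\"aki and Yu \cite{FHKY}, and is close in spirit to Falconer's implicit method \cite{Fa}. The idea of iterating a separating curve until it becomes large is taken from proofs of uniform perfectness. For non-recurrent maps the main input is Ma\~n\'e's theorem \cite{Ma}. The generic example combines a Baire category argument as in \cite{Sh}, a perturbation of Misiurewicz parameters as in \cite{Ta}, and an extremal argument modelled on Koebe's square root method in conformal mapping.

Throughout, $A\lesssim B$ means $A\leq CB$ for a constant $C$ which may depend on the map and on parameters that have been fixed, but not on points, scales or iterates. We write $A\approx B$ when both $A\lesssim B$ and $B\lesssim A$.

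\section{Definitions and background}

\subsection{Dimensions and tangents of sets}

Let $F\subset\C$ be compact with more than one point, and let $N_r(F)$ be the least number of open balls of radius $r$ which cover $F$. The \emph{Assouad dimension} $\aso F$ is the infimum of those $s$ for which
\[
N_r(F\cap B(x,R))\lesssim (R/r)^s\qquad\text{for all } x\in F \text{ and } 0<r<R<1.
\]
The \emph{lower dimension} $\low F$ is the supremum of those $s$ for which the reverse inequality holds. For $\theta\in(0,1)$, imposing $R=r^\theta$ in these definitions gives the \emph{Assouad spectrum} $\asospec F$ and the \emph{lower spectrum} $\lowspec F$ of Fraser and Yu \cite{FY}. These are related to the Hausdorff and box dimensions by
\begin{equation}\label{basic}
\low F\leq\haus F\leq\ubox F\leq\asospec F\leq\aso F,\qquad \low F\leq\lowspec F\leq\lbox F,
\end{equation}
see \cite{Fr}.

For closed $E\subset\C$ put $\hat E=E\cup\{\infty\}$. We write $E_k\to E$ if $\hat E_k\to\hat E$ in the Hausdorff metric of the sphere. Every sequence has a convergent subsequence. A \emph{tangent} of $F$ is a limit of sets $(F-x_k)/R_k$ with $x_k\in F$ and $0<R_k\to0$. Note that every tangent contains $0$.

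\begin{lem}\label{tangents}
Let $F\subset\C$ be compact and $s\geq0$.
\begin{enumerate}[label=(\roman*)]
\item If $\haus F\leq s$ and $\haus(E\cap B(0,1))\leq s$ for every tangent $E$, then $\aso F\leq s$.
\item If $\ubox(E\cap B(0,1/2))\geq s$ for every tangent $E$, then $\low F\geq s$.
\item If some tangent is a line, then $\low F\leq1\leq\aso F$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the theorem that $\aso F$ is the largest Hausdorff dimension of a microset of $F$, see \cite{Fu} and \cite[Proposition 5.7]{KOR}. For (iii), note that for every $L\geq1$ there is a ball with $N_{R/L}(F\cap B(x,R))\approx L$.

Part (ii) is a variant of \cite[Theorem 1.1]{FHKY}, and we include the proof. Let $0<t<s$. We claim there is $\eta>0$ such that each ball $B(x,R)$ with $x\in F$ and $R\leq\eta$ contains at least $\tau^{-t}$ disjoint balls of radius $\tau R$ centred in $F$, for some $\tau\in[\eta,1/4]$. If not, counterexamples with $\eta\to0$ yield a tangent $E$. For some $\tau<1/4$ the set $E\cap B(0,1/2)$ contains at least $\tau^{-t}$ points at mutual distance at least $3\tau$, and approximating these points gives a contradiction.

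Now fix $r$. For $r\leq R\leq\eta$, each such $B(x,R)$ contains at least $(\eta R/r)^t$ disjoint $r$-balls centred in $F$. This is trivial if $R\leq r/\eta$, and follows for larger $R$ by induction from the claim. Hence $\low F\geq t$.
\end{proof}

\subsection{Rational maps and Julia sets}\label{rational}

Let $T$ be a rational map of degree at least 2. We assume that its Julia set $J=J(T)$ is not the whole sphere, and choose coordinates so that $J\subset\C$. Put $h=\haus J$, which is positive. Every non-empty relatively open subset of $J$ is mapped onto $J$ by an iterate of $T$, so it has the same Hausdorff and box dimensions as $J$. The \emph{postcritical set} $P$ is the closure of the union of the forward orbits of the critical values. We refer to \cite{Mi} for the general theory.

Let $\Omega$ be the finite set of parabolic periodic points. Passing to an iterate, we assume that near each $\omega\in\Omega$
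\[
T(z)=z+a(z-\omega)^{p(\omega)+1}+\cdots,\qquad a\neq0.
\]
The integer $p=p(\omega)\geq1$ is the \emph{petal number}, and $\pmax$ denotes its largest value. Put
\[
\ell(z)=\prod_{\omega\in\Omega}|z-\omega|^{p(\omega)+1},\qquad U=\bigcup_{\omega\in\Omega}B(\omega,r_0),
\]
where $r_0$ is small. In particular, we require that $U$ contains no point of $T^{-1}(\Omega)\setminus\Omega$. The following facts are standard consequences of the flower theorem and the existence of Fatou coordinates \cite{Mi,Sh2}. They hold for every rational map.

\begin{enumerate}[label=(P\arabic*)]
\item Each repelling direction at $\omega$ has a meromorphic function $\Psi$ on $\C$ with $T(\Psi(\zeta))=\Psi(\zeta+1)$. It is univalent on a left half-plane, where $|\Psi(\zeta)-\omega|\approx|\zeta|^{-1/p}$. The set $X_\Psi=\Psi^{-1}(J)$ is closed and non-empty, satisfies $X_\Psi+1=X_\Psi$, and lies in a horizontal strip.
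\item There is $\kappa\in(0,1)$ such that, if $z\in J$ and $0<|z-\omega|<r_0$, then one of these functions $\Psi$ has an inverse branch $\Phi$ on $B(z,\kappa|z-\omega|)$ with $|\Phi'|\approx1/\ell(z)$. The orbit of $z$ leaves $U$, and if it first does so at time $k$, then $\Phi(z)+k$ lies in a compact subset of $X_\Psi$ which does not depend on $z$.
\end{enumerate}

Take $z_k\to\omega$ in $J\setminus\{\omega\}$, and radii $R_k$ with $R_k/\ell(z_k)\to\infty$ and $R_k/|z_k-\omega|\to0$. By Koebe's distortion theorem $\Phi$ is asymptotically affine at scale $R_k$, and at large scales $X_\Psi$ looks like a line. Therefore
\begin{equation}\label{line}
\text{if } \Omega\neq\emptyset, \text{ then some tangent of } J \text{ is a line.}
\end{equation}

We call $T$ \emph{non-recurrent} if no critical point in $J$ is recurrent. This property passes to iterates. We use the following form of Ma\~n\'e's theorem \cite{Ma,ST}.

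\begin{thm}[Ma\~n\'e]\label{mane}
Let $T$ be non-recurrent. There is $N$ such that, for each $\epsilon>0$ and all sufficiently small $\delta>0$, the following holds. For $z\in J\setminus U$ and $n\geq0$, every component $W'$ of $T^{-n}(B(z,\delta))$ is a topological disc of diameter less than $\epsilon$, and $T^n\colon W'\to B(z,\delta)$ has degree at most $N$.
\end{thm}

In this situation, let $W\subset W'$ be a component of $T^{-n}(B(z,s))$, where $s/\delta$ is small. Then $W$ is surrounded in $W'$ by an annulus of modulus at least $\log(\delta/s)/(2\pi N)$. So, by Teichm\"uller's modulus estimate, there is an absolute constant $c>0$ with
\begin{equation}\label{collar}
B\big(x,\,c(\delta/s)^{1/N}\diam W\big)\subset W'\qquad\text{for all }x\in W.
\end{equation}

Now let $T$ be non-recurrent with $\Omega\neq\emptyset$. A component $W$ of $T^{-n}(B(\omega,s))$ with $n\geq1$ is \emph{incoming} if $\omega\notin T^{n-1}(W)$. Let $\sigma_\omega(s)$ be the supremum of the diameters of the incoming components, over all $n$. We define the \emph{effective petal number} by
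\[
p_*=\max_{\omega\in\Omega}\ p(\omega)\limsup_{s\to0}\frac{\log s}{\log\sigma_\omega(s)}.
\]
For small $s$ and incoming $W$, the set $T^{n-1}(W)$ is a small neighbourhood of a point of $T^{-1}(\omega)\setminus\{\omega\}$. These points exist and lie in $J\setminus U$. By Theorem \ref{mane} and \eqref{collar}, $s\lesssim\sigma_\omega(s)\lesssim s^\alpha$ for some $\alpha>0$. Thus $\pmax\leq p_*<\infty$.

\section{Main results: dimension theory of Julia sets}

We begin with a result which applies to all rational maps.

\begin{thm}\label{general}
For every rational map $T$,
\[
\min\{1,\ubox J\}\leq\low J\leq h.
\]
Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $T$ has a parabolic point, then $\low J=\min\{1,h\}$.
\item If $h<1$, then $\low J=\lowspec J=\boxd J=h$ for all $\theta\in(0,1)$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{generalproof}. Part (i) is \cite[Theorem 3.2(ii)]{FS} with the hypothesis on critical points removed. The map may have recurrent critical points, Cremer points or rotation domains, and its Julia set may be disconnected. The next theorem extends the other three parts of \cite[Theorem 3.2]{FS}.

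\begin{thm}\label{nonrec}
Let $T$ be a non-recurrent rational map with a parabolic point, let $\theta\in(0,1)$, and put
\[
S(\theta)=h+\min\left\{1,\frac{\theta\,p_*}{1-\theta}\right\}(1-h).
\]
\begin{enumerate}[label=(\roman*)]
\item $\aso J=\max\{1,h\}$ and $\boxd J=h$.
\item $\asospec J=S(\theta)$ if $h\leq1$, and $\asospec J=h$ if $h\geq1$.
\item $\lowspec J=h$ if $h\leq1$, and $\lowspec J=S(\theta)$ if $h\geq1$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{nonrecproof}. The critical orbits are allowed to be infinite and to accumulate at parabolic points. When they are finite, $p_*$ is easy to compute.

\begin{prop}\label{finite}
If $\Omega\neq\emptyset$ and every critical point in $J$ has a finite orbit, then $p_*$ is the maximum of $p(\omega)\deg_bT^n$ over all $\omega\in\Omega$, $n\geq0$ and $b\in T^{-n}(\omega)$. Here $\deg_b$ is the local degree at $b$.
\end{prop}

This maximum is the petal number used by McMullen \cite{Mc} for geometrically finite maps. It equals $\pmax$ when $J$ contains no critical points, so we recover the formulae of \cite{FS} for $J$. On the other hand, consider $T(z)=z(1+z)^2$. The critical point $-1/3$ is attracted to the parabolic point $0$, and the critical point $-1$ is mapped onto it. Thus $\pmax=1$ and $p_*=2$. The Julia set is connected and $h>1$ by Zdunik's theorem \cite{Zd}. The lower spectrum therefore reaches 1 at $\theta=1/3$, whereas the formula with $\pmax$ would give $\theta=1/2$.

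We next consider maps without parabolic points.

\begin{thm}\label{nopar}
Suppose that $T$ has no parabolic point and that no Fatou component has its boundary contained in $P$. Then $\low J=\lowspec J=\boxd J=h$ for all $\theta\in(0,1)$.
\end{thm}

The proof is in Section \ref{noparproof}. The theorem applies to every quadratic polynomial which has no parabolic point, no Siegel disc, and a critical orbit which is not dense in $J$. For Feigenbaum maps the equality $\boxd J=h$ is due to Avila and Lyubich \cite{AL}, building on work of Bishop \cite{Bi}. The condition on $P$ cannot be dropped, even for maps without rotation domains. Let $\mathcal M$ be the Mandelbrot set and $J_c$ the Julia set of $T_c(z)=z^2+c$.

\begin{thm}\label{generic}
For all $c$ in a residual subset of $\partial\mathcal M$, the map $T_c$ has no indifferent cycle, some tangent of $J_c$ is a line, and
\[
\low J_c=1<2=\haus J_c.
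\]
\end{thm}

The proof is in Section \ref{genericproof}. The statement about Hausdorff dimension is \cite[Theorem B]{Sh}.

Some questions are not settled here. If $h>1$, there is no parabolic point, and $P$ contains the boundary of a Fatou component, then in general we only obtain $1\leq\low J\leq h$. We do not determine the Assouad dimension or spectrum in the presence of recurrent critical points, and we do not treat the conformal measures studied in \cite{FS}.

\section{Arbitrary rational maps: proof of Theorem \ref{general}}\label{generalproof}

The point is that a tangent can only be locally disconnected by containing a holomorphic copy of a piece of $J$.

\begin{lem}\label{dichotomy}
Let $E$ be a tangent of $J$. Either $E\cap B(0,1/2)$ contains a non-degenerate continuum, or there is a non-constant holomorphic function $g$ on a neighbourhood $V$ of $0$ with $E\cap V=g^{-1}(J)$.
\end{lem}

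\begin{proof}
Write $E=\lim S_k^{-1}(J)$, where $S_k(\zeta)=x_k+R_k\zeta$. Suppose the first alternative fails. Then $\{0\}$ is a component of the compact set $E\cap\overline{B}(0,1/4)$, so some Jordan curve $\gamma\subset B(0,1/4)\setminus E$ surrounds $0$. Let $V$ be the bounded domain enclosed by $\gamma$. Let $V'$ be a connected open neighbourhood of $\gamma$ whose closure is compact and disjoint from $E$.

Choose $\delta,L>0$ so that $T$ is holomorphic and $L$-Lipschitz on $B(z,\delta)$ for every $z\in J$. Let $n_k$ be the least $n$ with
\[
T^n(S_k(\overline V))\not\subset B(T^n(x_k),\delta).
\]
It exists because the iterates are not normal at $x_k$, and it is positive for large $k$. The function $g_k=T^{n_k}\circ S_k$ is then holomorphic near $\overline V$, with $g_k(0)\in J$ and
\begin{equation}\label{size}
\delta\leq\max_{\overline V}|g_k-g_k(0)|\leq L\delta.
\end{equation}
So the sequence $(g_k)$ is normal on $V$. It is also normal on $V'$, where it omits $J$ for large $k$. A subsequence therefore converges locally uniformly on $V\cup V'$. This domain contains $\overline V$, so \eqref{size} shows that the limit $g$ is non-constant and finite on $V$. By complete invariance, $g_k^{-1}(J)=S_k^{-1}(J)$. Hurwitz's theorem now gives $E\cap V=g^{-1}(J)\cap V$.
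\end{proof}

In the first case of the lemma, $\ubox(E\cap B(0,1/2))\geq1$. In the second, $g$ is open and Lipschitz near $0\in E$, and so maps a small part of $E$ onto a non-empty relatively open subset of $J$. Hence $\ubox(E\cap B(0,1/2))\geq\ubox J$. Lemma \ref{tangents}(ii) gives
\[
\low J\geq\min\{1,\ubox J\}\geq\min\{1,h\},
\]
and $\low J\leq h$ by \eqref{basic}. If there is a parabolic point, then $\low J\leq1$ by \eqref{line} and Lemma \ref{tangents}(iii), which proves (i). If $h<1$, then $\min\{1,\ubox J\}\leq h$ forces $\ubox J=h$, and (ii) follows from \eqref{basic}. \qed

\section{Non-recurrent maps: proof of Theorem \ref{nonrec}}\label{nonrecproof}

In this section $T$ is non-recurrent and $\Omega\neq\emptyset$. We show that, away from a bounded number of points, every ball is made up of pieces which are conformal copies of balls in $J$ or in one of the periodic sets $X_\Psi$.

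\subsection{Preliminary estimates}

Fix $\delta<r_0/2$ as in Theorem \ref{mane}, so small that $T$ is holomorphic and bounded on the $\delta$-neighbourhood of $J$. A map is \emph{$N$-valent} if it takes each value at most $N$ times. By \eqref{collar} there is a small $\eta>0$ with the following property.

\begin{enumerate}[label=(M)]
\item Let $x\in J$ and $T^j(x)\notin U$. If a connected set containing $x$, of diameter at least $R$, is mapped by $T^j$ into $B(T^j(x),\eta)$, then $T^j$ is $N$-valent on $B(x,4R)$ and maps this ball into $B(T^j(x),\delta)$.
\end{enumerate}

For $x\in J$, $R\in(0,1)$ and $n\geq0$, write
\[
g=T^n,\qquad \rho=\max_{\overline B(x,R)}|g-g(x)|.
\]
We call $(x,R,n)$ \emph{admissible} if $\ell(g(x))\leq C_0\rho$, and either $n=0$ or the hypothesis of (M) holds with $j=n-1$. The constant $C_0$ is fixed by the next lemma.

\begin{lem}\label{admissible}
If $C_0$ is large enough, then for all $x\in J$ and $R\in(0,1)$ there is $n$ such that $(x,R,n)$ is admissible.
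\end{lem}

\begin{proof}
Let $I$ be the set of $j\geq0$ with $T^j(x)\notin U$ and $T^j(\overline B(x,R))\subset B(T^j(x),\eta)$. It is finite, since $T^j(B(x,R))\supset J$ for all large $j$. Take $n=1+\max I$, or $n=0$ if $I$ is empty. We must show that $\ell(z)\lesssim\rho$ for $z=g(x)$.

This is trivial if $z\in\Omega$. If $z\notin U$, then $\rho\geq\eta$ because $n\notin I$. Otherwise take $\Psi$, $\Phi$ and $k$ from (P2), and suppose $\rho\leq c\,\ell(z)$ with $c$ small. Then $\Phi$ maps $\overline B(z,\rho)$ to a set of diameter $\lesssim c$. We have $T^k=\Psi(\Phi+k)$, and $\Psi$ is uniformly Lipschitz near $\Phi(z)+k$. Hence $T^{n+k}(\overline B(x,R))$ has diameter $\lesssim c$. For small enough $c$ this gives $n+k\in I$, a contradiction.
\end{proof}

For an admissible triple, $\rho\lesssim1$ and the function
\[
G(\zeta)=\frac{g(x+R\zeta)-g(x)}{\rho}
\]
is holomorphic and $(N\deg T)$-valent on $B(0,4)$, with $G(0)=0$ and $\max_{|\zeta|\leq1}|G|=1$. The functions with these properties form a compact family $\mathcal G$ of non-constant functions. This follows from Cartwright's theorem that an $m$-valent function on a disc is bounded on compact subsets in terms of its Taylor coefficients of order at most $m$, see \cite[Chapter 2]{Ha}.

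By a \emph{model set} we mean $J$ or one of the finitely many sets $X_\Psi$. Each has Hausdorff dimension $h$. A ball $B(y,R)$ with $y\in J$ is \emph{$A$-regular of depth $D$} if there are a model set $X$ and a univalent map $\phi\colon B(y,2R)\to\C$ such that
\[
\phi^{-1}(X)=J\cap B(y,2R),\qquad D=R|\phi'(y)|\geq1/A,
\]
and in addition $D\leq A$ if $X=J$.

\begin{lem}\label{decomp}
There is a constant $K$ such that every admissible triple $(x,R,n)$ has a set $Z$ of at most $K$ points with the following property. For each $\lambda\in(0,1)$ there are $\mu\in(0,1/2)$ and $A\geq1$, independent of the triple, such that $B(y,\mu R)$ is $A$-regular whenever $y\in J\cap B(x,R)$ and $\dist(y,Z)\geq\lambda R$. Its depth $D$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $D\lesssim R^{-q}$ for each fixed $q>p_*$;
\item $D\approx\rho^{-p(\omega)}$ if $g(x)=\omega\in\Omega$ and $\rho<r_0$.
\end{enumerate}
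The implicit constants depend on $\lambda$, and in (i) on $q$.
\end{lem}

\begin{proof}
Let $Z$ consist of the points of $B(x,2R)$ which are critical for $g$ or are mapped by $g$ into $\Omega$. Their number is bounded, by compactness of $\mathcal G$ and the bound on the valence. Let $y$ be as stated and put $w=g(y)$. Compactness and Hurwitz's theorem give
\[
R|g'(y)|\approx\rho,\qquad \dist(w,\Omega)\gtrsim\rho.
\]
Indeed, if either lower bound failed along a sequence, then in rescaled coordinates a point of $Z$ would approach $y$. The second derivatives of functions in $\mathcal G$ are uniformly bounded on $B(0,2)$, so $g$ is univalent on $B(y,2\mu R)$ for small $\mu$. Since $\ell$ is Lipschitz on $J$ and $|w-g(x)|\leq\rho$, we also have $\ell(w)\lesssim\rho$.

If $w\notin U$, then $\rho\approx1$. We take $\phi=g$ and $X=J$, and get $D\approx1$.

Otherwise $s=|w-\omega|<r_0$ for some $\omega\in\Omega$, and $s^{p+1}\lesssim\rho\lesssim s$ with $p=p(\omega)$. Decreasing $\mu$, we may assume that $g(B(y,2\mu R))\subset B(w,\kappa s)$. Take $\phi=\Phi\circ g$ and $X=X_\Psi$, as given by (P2) for $w$. Then $D\approx\rho s^{-p-1}$, and so
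\[
1\lesssim D\lesssim s^{-p}.
\]
In the setting of (ii) we have $s\leq\rho$, whence $s\approx\rho$ and $D\approx\rho^{-p}$.

For (i) we may assume that $s$ is small. If $n=0$, then $R=\rho\lesssim s$ and $D\lesssim R^{-p}\leq R^{-q}$. If $n\geq1$, then $B(y,\mu R)$ lies in a component of $T^{-n}(B(\omega,2s))$. This component is incoming, because $|T^{n-1}(y)-\omega|\geq r_0/2$ by (M), while the component of $T^{-1}(B(\omega,2s))$ containing $\omega$ is small. Hence $\mu R\leq\sigma_\omega(2s)\lesssim s^{p/q}$, and $D\lesssim s^{-p}\lesssim R^{-q}$.
\end{proof}

\begin{cor}\label{balls}
There are constants $A$ and $\mu$ such that:
\begin{enumerate}[label=(\roman*)]
\item every ball $B(x,R)$ with $x\in J$ and $R<1$ contains an $A$-regular ball of radius $\mu R$, whose depth is $\lesssim R^{-q}$ for each fixed $q>p_*$;
\item for each $q\in(0,p_*)$ there are $A$-regular balls of arbitrarily small radius $R$ and depth $\gtrsim R^{-q}$.
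\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{general}, $\low J>0$. So there is a fixed $\lambda$ such that $J\cap B(x,R/2)$ is never covered by $K$ balls of radius $\lambda R$. Lemmas \ref{admissible} and \ref{decomp}, with this $\lambda$, give (i).

For (ii), the definition of $p_*$ provides $\omega\in\Omega$, arbitrarily small $s$, and incoming components $W$ of $T^{-n}(B(\omega,s))$ whose diameter $R$ satisfies $s^{-p(\omega)}\geq R^{-q}$. Note that $R\to0$ as $s\to0$. Choose $x\in W$ with $T^n(x)=\omega$. Then $T^{n-1}(x)\notin U$, and $T^{n-1}(W)\subset B(T^{n-1}(x),\eta)$ for small $s$. As $\ell(\omega)=0$, the triple $(x,R,n)$ is admissible.

The rescaled set $(\overline W-x)/R$ is a continuum of diameter 1 in $\overline B(0,1)$, on which $|G|\leq s/\rho$. No function in $\mathcal G$ vanishes on such a continuum, so compactness gives $\rho\lesssim s$. By Lemma \ref{decomp}(ii), the ball $B(x,R)$ contains an $A$-regular ball of radius $\mu R$ and depth $\approx\rho^{-p(\omega)}\gtrsim R^{-q}$.
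\end{proof}

\subsection{Assouad dimension: proof of Theorem \ref{nonrec} part (i)}

By \eqref{line} and Lemma \ref{tangents}(iii), $\aso J\geq\max\{1,h\}$. For the reverse inequality, let $E=\lim(J-x_k)/R_k$ be a tangent. Choose admissible triples $(x_k,R_k,n_k)$, with associated sets $Z_k$. We may assume that $(Z_k-x_k)/R_k$ converges to a finite set $Z$.

Let $\zeta\in(E\cap B(0,1))\setminus Z$, and take $y_k\in J$ with $(y_k-x_k)/R_k\to\zeta$. By Lemma \ref{decomp}, for some $A$ and $\mu$ and all large $k$, the ball $B(y_k,\mu R_k)$ is $A$-regular. Denote its map and depth by $\phi_k$ and $D_k$. Along a subsequence the model set $X$ is constant, and the normalised univalent maps
\[
\xi\mapsto\frac{\phi_k(y_k+\mu R_k\xi)-\phi_k(y_k)}{D_k},\qquad|\xi|<2,
\]
converge to a univalent map. Along a further subsequence, the sets $(X-\phi_k(y_k))/D_k$ converge. By (P1), their limit is a similar copy of $X$ if $D_k$ stays bounded, and is $\R$ if $D_k\to\infty$.

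Thus a neighbourhood of $\zeta$ in $E$ is a conformal image of a subset of $X$ or of $\R$. Countable stability gives $\haus(E\cap B(0,1))\leq\max\{1,h\}$, and Lemma \ref{tangents}(i) shows that $\aso J\leq\max\{1,h\}$.

If $h\geq1$, it now follows from \eqref{basic} that $\boxd J=h$. If $h<1$, this is Theorem \ref{general}(ii). \qed

\subsection{Covering regular balls}

\begin{lem}\label{count}
Fix $A\geq1$ and $\epsilon\in(0,h)$. If $B(y,R)$ is $A$-regular of depth $D$, and $0<r<R$, then with $m=\min\{D,R/r\}$ we have
\[
(R/r)^{h-\epsilon}\,m^{1-h}\lesssim N_r(J\cap B(y,R))\lesssim(R/r)^{h+\epsilon}\,m^{1-h}.
\]
\end{lem}

\begin{proof}
By Koebe's theorems, $\phi$ scales distances in $B(y,R)$ by a factor $\approx D/R$, and its image lies between two balls centred at $\phi(y)$ with radii $\approx D$. It is therefore enough to estimate $N_\tau$ of such a ball in $X$, where $\tau=rD/R$.

For $\tau\lesssim1$, a ball of radius $\approx1$ centred in $X$ has covering number at least a constant times $\tau^{-h+\epsilon}$ and at most a constant times $\tau^{-h-\epsilon}$. This holds because non-empty relatively open subsets of $J$ have box dimension $h$, and bounded parts of $X_\Psi$ can be translated into the half-plane where $\Psi$ is univalent. The constants are uniform since $J$ and $X_\Psi/\mathbb Z$ are compact. This proves the lemma when $D\leq A$.

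If $D>A$, then $X=X_\Psi$. By (P1), the part of $X$ in our ball is covered by $\lesssim D$ unit balls and contains $\gtrsim D$ points of $\phi(y)+\mathbb Z$. For $\tau\geq1$, that is, for $m=R/r$, the covering number is thus $\approx D/\tau=R/r$. For $\tau\leq1$ it is $D\tau^{-h}=D^{1-h}(R/r)^h$, up to a factor $\lesssim\tau^{-\epsilon}\leq(R/r)^\epsilon$.
\end{proof}

In what follows we use that
\begin{equation}\label{theta}
R^{-q}=(R/r)^{\theta q/(1-\theta)}\qquad\text{when }R=r^\theta.
\end{equation}

\subsection{Assouad spectrum: proof of Theorem \ref{nonrec} part (ii)}

If $h\geq1$, then $\haus J=\aso J=h$ and the result follows from \eqref{basic}. Suppose that $h<1$.

For the lower bound, let $0<q<p_*$ and apply Lemma \ref{count} to the balls of Corollary \ref{balls}(ii), with $r=R^{1/\theta}$. By \eqref{theta},
\[
\asospec J\geq h-\epsilon+\min\left\{1,\frac{\theta q}{1-\theta}\right\}(1-h).
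\]
Letting $\epsilon\to0$ and $q\to p_*$ gives $\asospec J\geq S(\theta)$.

For the upper bound, fix $q>p_*$ and $t>h$, and put $\gamma=t-q(1-h)$. Given $r<1$, let $H(R)=\sup_{x\in J}N_r(J\cap B(x,R))$. We claim that
\begin{equation}\label{claim}
H(R)\lesssim r^{-t}R^\gamma=(R/r)^tR^{-q(1-h)}\qquad\text{for }r<R<1.
\end{equation}
If $\gamma\leq0$, this follows from $H(R)\leq N_r(J)\lesssim r^{-t}$. If $\gamma>0$, fix $\lambda$ with $K(2\lambda)^\gamma\leq1/2$, and apply Lemmas \ref{admissible} and \ref{decomp} to $B(x,R)$. The points of $J\cap B(x,R)$ within distance $\lambda R$ of $Z$ are covered by $K$ balls of radius $2\lambda R$ centred in $J$. The others are covered by $\lesssim1$ regular balls of radius $\mu R$ and depth $\lesssim R^{-q}$. Each of these has covering number $\lesssim r^{-t}R^\gamma$, by Lemma \ref{count} if $\mu R>r$ and trivially otherwise. Hence
\[
H(R)\leq C\,r^{-t}R^\gamma+K\,H(2\lambda R).
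\]
Let $j$ be the least integer with $(2\lambda)^jR\leq r$, so that $H((2\lambda)^jR)=1$. Iterating gives $H(R)\leq2C\,r^{-t}R^\gamma+K^j$. Since $\gamma\leq t$, we have
\[
K^j\leq(2\lambda)^{-j\gamma}\lesssim(R/r)^\gamma\leq r^{-t}R^\gamma,
\]
and \eqref{claim} follows. Take $R=r^\theta$, use \eqref{theta}, and let $t\to h$ and $q\to p_*$. We obtain
\[
\asospec J\leq h+\frac{\theta p_*}{1-\theta}(1-h).
\]
Together with $\asospec J\leq\aso J=1$, this gives $\asospec J\leq S(\theta)$. \qed

\subsection{Lower spectrum: proof of Theorem \ref{nonrec} part (iii)}

If $h\leq1$, then $\low J=\boxd J=h$ by Theorem \ref{general} and part (i), and the result follows from \eqref{basic}. Suppose that $h>1$, so that the factor $m^{1-h}$ in Lemma \ref{count} decreases with $m$.

Let $q>p_*$, $x\in J$ and $R=r^\theta$ with $r$ small. Apply Lemma \ref{count} to the regular ball inside $B(x,R)$ given by Corollary \ref{balls}(i). By \eqref{theta},
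\[
N_r(J\cap B(x,R))\gtrsim(R/r)^{h-\epsilon+\min\{1,\,\theta q/(1-\theta)\}(1-h)}.
\]
Hence $\lowspec J\geq S(\theta)$. Conversely, let $0<q<p_*$. The balls of Corollary \ref{balls}(ii), with $r=R^{1/\theta}$, have covering number
\[
\lesssim(R/r)^{h+\epsilon+\min\{1,\,\theta q/(1-\theta)\}(1-h)}.
\]
Hence $\lowspec J\leq S(\theta)$. \qed

\subsection{Finite critical orbits: proof of Proposition \ref{finite}}

Choose $s_0$ so small that $B(\omega,s_0)\setminus\{\omega\}$ misses the orbits of the critical points in $J$. By Theorem \ref{mane} we may also assume that the incoming components over $B(\omega,s_0)$ are small topological discs which contain no critical point of the Fatou set. For such a component $W'$, the map $T^n\colon W'\to B(\omega,s_0)$ is branched at most over $\omega$. It therefore has the form $\omega+\psi^\nu$, where $\psi$ is conformal, $\nu=\deg_bT^n$, and $b$ is the unique preimage of $\omega$ in $W'$. The values of $\nu$ are bounded.

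For $s\leq s_0/2$, Koebe's theorem shows that the component of $T^{-n}(B(\omega,s))$ in $W'$ has diameter $\lesssim s^{1/\nu}$, uniformly in $W'$. For a fixed $b$ this diameter is $\approx s^{1/\nu}$. Every iterated preimage $b\neq\omega$ of $\omega$ arises in this way, taking $n$ minimal, and increasing $n$ does not change the local degree. So $\sigma_\omega(s)\approx s^{1/\nu}$ for the largest possible $\nu$, as required. \qed

\section{Maps without parabolic points: proof of Theorem \ref{nopar}}\label{noparproof}

The boundary of a Siegel disc or Herman ring lies in $P$, so there are none. By Sullivan's theorem the Fatou set $\mathcal F$ is the union of the basins of the attracting cycles, and $P\cap\mathcal F$ is countable and compact. Choose coordinates in which $\infty$ is an attracting periodic point. Then $\infty\in P$. Pulling back a small forward invariant neighbourhood of the attracting cycles, we obtain a compact set $Y\subset\mathcal F$ with $T(Y)\subset Y$ whose interior contains $P\cap\mathcal F$. Every orbit in $\mathcal F$ enters $Y$.

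\begin{lem}\label{hole}
There are finitely many discs $B_i$ centred in $J$ with the following property. If $y\in\mathcal F\setminus Y$ and $d=\dist(y,J)$, then some $B_i$ carries an inverse branch $\phi$ of an iterate of $T$ with $|\phi'|\approx d$ and $|\phi-y|\lesssim d$ on $B_i$.
\end{lem}

\begin{proof}
The set $Y'=T^{-1}(Y)\setminus\operatorname{int}Y$ is a compact subset of $\mathcal F\setminus P$. Let $w\in Y'$. By hypothesis, the Fatou component containing $w$ has a boundary point $b\notin P$. Removing a closed countable set from this component does not disconnect it, so $w$ and $b$ lie in a simply connected domain $V_w\subset\C\setminus P$. Choose discs $B_w$ centred at $b$ and $B_w'$ centred at $w$, with closures in $V_w$ and $V_w\cap\mathcal F$ respectively. Finitely many of the concentric discs $\frac12B_w'$ cover $Y'$, and we let the $B_i$ be the corresponding $B_w$.

Given $y$, let $n$ be the last time at which $T^n(y)\notin Y$. Then $T^n(y)\in Y'$, so $T^n(y)$ lies in one of the chosen discs $\frac12B_w'$. The branch $\phi$ of $T^{-n}$ sending $T^n(y)$ to $y$ is univalent on $V_w$, and it omits $\infty$ because $T^n(\infty)\in P$. By Koebe's theorem, on $B_w\cup B_w'$ we have $|\phi'|\approx|\phi'(w)|$ and $|\phi-y|\lesssim|\phi'(w)|$. Since $\phi(b)\in J$, it follows that $d\lesssim|\phi'(w)|$. Since $\phi(B_w')\subset\mathcal F$, the one-quarter theorem gives $d\gtrsim|\phi'(w)|$.
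\end{proof}

Let $E=\lim(J-x_k)/R_k$ be a tangent, and let $\epsilon>0$ be small in terms of the constants in Lemma \ref{hole}. If $E\supset B(0,\epsilon)$, then $E\cap B(0,1/2)$ has box dimension 2. Otherwise choose $\zeta\in B(0,\epsilon)\setminus E$ and put $y_k=x_k+R_k\zeta$. Then
\[
\dist(y_k,J)/R_k\to\dist(\zeta,E)\in(0,\epsilon).
\]
For large $k$ the lemma applies to $y_k$ and gives branches $\phi_k$. Along a subsequence they are defined on the same disc $B_i$, and $(\phi_k-x_k)/R_k$ converges to a univalent map of $B_i$ into $B(0,1/2)$. This map sends $J\cap B_i$ into $E$.

In both cases $\ubox(E\cap B(0,1/2))\geq\ubox J$. By Lemma \ref{tangents}(ii), $\low J\geq\ubox J$, and the theorem follows from \eqref{basic}. \qed

\section{Generic quadratic polynomials: proof of Theorem \ref{generic}}\label{genericproof}

A small change of parameter can place the critical value at a chosen point of a magnified picture of the Julia set. The square root of that picture then appears at the critical point. We first show that repeated square roots can produce a line, and then carry out the perturbation.

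\subsection{Families closed under square roots}

We call a family $\mathcal E$ of non-empty closed subsets of $\C$ \emph{stable} if:
\begin{enumerate}[label=(S\arabic*)]
\item $\hat E$ is connected for every $E\in\mathcal E$, and some $E\in\mathcal E$ is different from $\C$;
\item $\mathcal E$ is closed under complex affine maps and under non-empty limits;
\item $Q^{-1}(E)\in\mathcal E$ whenever $E\in\mathcal E$ and $Q$ is a quadratic polynomial whose finite critical value lies in $E$.
\end{enumerate}
By (S1), the components of $\C\setminus E$ are simply connected for $E\in\mathcal E$.

\begin{prop}\label{stable}
Every stable family contains $\R$.
\end{prop}

\begin{proof}
\emph{Step 1: some member of $\mathcal E$ has a bounded, non-empty complement.}

Call $E$ normalised if $0\in E$ and $E\cap B(1,1)=\emptyset$. By (S1) and (S2) there is a normalised $E_0\in\mathcal E$. If $E\in\mathcal E$ is normalised, then $\{z:z^2\in E\}$ contains $0$ and misses $B(1,\sqrt2-1)$. Let $a$ be a point of this set closest to $1$, and put
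\[
Q(z)=(a+(1-a)z)^2.
\]
Then $Q^{-1}(E)\in\mathcal E$ is normalised. Since $\sqrt2-1\leq|1-a|\leq1$, there is an absolute constant $R_0$ such that $|Q(z)|\geq|z|$ and $|zQ'(z)|\geq\frac32|Q(z)|$ for $|z|\geq R_0$.

Repeating this, we get normalised sets $E_m=g_m^{-1}(E_0)\in\mathcal E$, where $g_m=Q_1\circ\dots\circ Q_m$ and $|zg_m'(z)|\geq(3/2)^m|g_m(z)|$ for $|z|\geq R_0$. Suppose that $|z|\geq R_0$ and $d=\dist(z,E_m)>0$. Then $g_m$ maps $B(z,d)$ into a simply connected domain which omits $0$. The Schwarz lemma and the one-quarter theorem give $d|g_m'(z)|\leq4|g_m(z)|$, so $d\leq4|z|(2/3)^m$. Any subsequential limit of $E_m$ therefore contains $\{|z|\geq R_0\}$ and misses $B(1,1)$.

\medskip
\emph{Step 2: let $E\in\mathcal E$, and let $\varphi$ be a M\"obius map whose pole lies in the same component of the interior of $\hat E$ as $\infty$. Then $\varphi(\hat E)\cap\C\in\mathcal E$.}

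Join $\infty$ to the pole by a chain of round discs in this component, and move the pole through one disc at a time. In a round disc containing $\infty$, every finite point is joined to $\infty$ by a ray. By (S2), it therefore suffices to prove that if $(-\infty,-1]$ lies in the interior of $E\in\mathcal E$, then
\[
E'=\{z\in\C:z/(1-z)\in\hat E\}\in\mathcal E.
\]
Let $Q(z)=z+z^2/m$. The orbit of its critical value is $Q^j(-m/4)=-mx_j$, where $x_0=1/4$ and $x_{j+1}=x_j-x_j^2$. The sequence $x_j$ decreases and $jx_j\to1$. So for large $m$ the points $-mx_j$ with $0\leq j<m$ all lie in $E$, and $m$ applications of (S3) give $Q^{-m}(E)\in\mathcal E$.

Now $Q^m$ is Euler's approximation, with step $1/m$, to the time-one map of $\dot z=z^2$. Hence $Q^m(z)\to z/(1-z)$ locally uniformly on $\C\setminus[1,\infty)$. By Hurwitz's theorem, every subsequential limit of $Q^{-m}(E)$ agrees with $E'$ off the ray $[1,\infty)$. This ray is nowhere dense, and every point of it except possibly $1$ lies in the interior of $E'$. So the limit, being closed, equals $E'$.

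\medskip
\emph{Step 3: an extremal problem.}

A \emph{configuration} consists of a set $E\in\mathcal E$, two points $y_\pm\notin\hat E$, and a continuum $\Gamma$ in the interior of $\hat E$ which contains $\infty$ and separates $y_+$ from $y_-$. Configurations exist: pull back the set from Step 1 by $z^2-2R_0$, let $\Gamma$ be the imaginary axis together with $\infty$, and take $y_-=-y_+$.

Let $r_\pm$ be the conformal radius at $y_\pm$ of the component of $\C\setminus E$ containing that point. Consider the M\"obius invariant quantity
\[
\Lambda=\frac{|y_+-y_-|^2}{r_+r_-},
\]
familiar from Lavrentiev's problem on non-overlapping domains. Since $r_\pm\leq4|y_+-y_-|$, its infimum $\Lambda_0$ over all configurations is positive.

Given a configuration and $a\in E$, pull back $E$ and $\Gamma$ by $z^2+a$ and choose square roots $y_\pm'$ of $y_\pm-a$. The result is a configuration. In particular, the preimage of $\Gamma$ is connected because $\infty$ is totally ramified. The new conformal radii are $r_\pm/|2y_\pm'|$. Choose the signs so that $y_+'/y_-'=e^{s+it}$ with $|t|\leq\pi/2$. The new value of $\Lambda$ is then
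\[
\Lambda\,\frac{4|y_+'y_-'|}{|y_+'+y_-'|^2}=\frac{2\Lambda}{\cosh s+\cos t},
\]
and this is at least $\Lambda_0$. By Step 2, we may send any point $b\in\Gamma$ to $\infty$ before taking the square root. Writing $u(z)=(z-y_+)/(z-y_-)$, we conclude that for all $a\in\hat E$ and $b\in\Gamma$,
\begin{equation}\label{cone}
\cosh s+\cos t\leq\frac{2\Lambda}{\Lambda_0},\qquad\text{where }\frac{u(a)}{u(b)}=e^{2(s+it)},\quad|t|\leq\frac\pi2.
\end{equation}

Take configurations with $\Lambda\to\Lambda_0$, normalised so that $y_\pm=\pm1$. By \eqref{cone} with $b=\infty$, the sets $u(\hat E)$ lie in a fixed compact subset of $\C\setminus\{0\}$. Along a subsequence, $u(\hat E)\to X$ and $u(\Gamma)\to X'\subset X$. Each $u(\Gamma)$ separates $0$ from $\infty$, so $X'$ meets every ray from $0$. In the limit \eqref{cone} reads $\cosh s-1\leq1-\cos t$, which implies $|s|\leq|t|$. That is,
\[
\big|\log|v/v'|\big|\leq|\operatorname{Arg}(v/v')|\qquad\text{for all }v\in X,\ v'\in X'.
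\]
It follows that $X=X'=\{e^{f(\vartheta)+i\vartheta}:\vartheta\in\R\}$ for a $2\pi$-periodic 1-Lipschitz function $f$. By (S2), $u^{-1}(X)\cap\C\in\mathcal E$. Magnifying this curve at a finite point where $f$ is differentiable, and using (S2) again, we obtain $\R\in\mathcal E$.
\end{proof}

\subsection{Perturbing Misiurewicz parameters}

A parameter $c$ is \emph{Misiurewicz} if $0$ is strictly preperiodic under $T_c$. These parameters form a dense subset of $\partial\mathcal M$. For each of them $J_c$ is connected and nowhere dense, all cycles in $\C$ are repelling, and the orbit $P_c$ of the critical value is a finite set not containing $0$. We also use Douady's theorem \cite{Do} that $c\mapsto J_c$ is continuous at every parameter without a parabolic point or a Siegel disc.

Fix a Misiurewicz parameter $c_0$. Let $\mathcal E(c_0)$ consist of all non-empty limits of sets $(J_{c_k}-z_k)/a_k$, where the $c_k$ are Misiurewicz, $z_k\in\C$, $a_k\in\C\setminus\{0\}$, and
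\begin{equation}\label{conditions}
c_k\to c_0,\qquad a_k\to0,\qquad\dist(z_k,P_{c_k})/|a_k|\to\infty.
\end{equation}

\begin{prop}\label{realise}
The family $\mathcal E(c_0)$ is stable.
\end{prop}

\begin{proof}
The sets $(J_{c_k}-z_k)/a_k$ are continua whose diameters tend to infinity, so $\hat E$ is connected for every limit $E$. Magnifying $J_{c_0}$ at a periodic point outside $P_{c_0}$ by powers of its multiplier gives the preimage of $J_{c_0}$ under the linearising function, which is nowhere dense. This proves (S1), and (S2) follows by a diagonal argument.

For (S3) it suffices to take $E=\lim(J_{c_k}-z_k)/a_k$ with $0\in E$, and to show that $\{\zeta:\zeta^2\in E\}\in\mathcal E(c_0)$. Moving $z_k$ by $o(|a_k|)$, we may assume it is periodic. Fix a large $k$, drop it from the notation, and put $d=\dist(z,P_c)$ and $B=B(z,d/2)$.

Choose $l$ so that $\beta=T_c^l(c)$ is periodic, say of period $m$. Let $\psi$ be the local inverse of $T_c^m$ fixing $\beta$, and let $V$ be a small disc about $\beta$ on which $\psi$ is a contraction. All inverse branches of iterates of $T_c$ are defined on $B(z,d)$, and some preimage of $z$ lies in $V$. Following this preimage backwards under $\psi$ and applying Koebe's theorem, we find an inverse branch $\phi$ with $\phi(\overline B)\subset V$.

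For $c'$ near $c$, the objects $z$, $\beta$, $\psi$ and $\phi|_B$ have holomorphic continuations, which we denote by a subscript. As $n\to\infty$,
\[
T_{c'}^l(c')-\psi_{c'}^n(\phi_{c'}(z_{c'}))\ \longrightarrow\ T_{c'}^l(c')-\beta_{c'}
\]
uniformly in $c'$ near $c$. The limit vanishes at $c$. It does not vanish identically, since $c\in\partial\mathcal M$. By Hurwitz's theorem, the functions on the left have zeros $c_n'\to c$. These parameters are Misiurewicz, as their critical orbits land on a repelling cycle.

The set $P_{c_n'}$ consists of points close to $P_c$, points in the first $m$ images of $V$, and points close to the finite orbit of $\phi(z)$. That orbit avoids $0$, because $z$ is periodic and $z\notin P_c$. Hence $\dist(0,P_{c_n'})$ is bounded away from zero as $n\to\infty$.

Since $(T_c^l)'(c)\neq0$, we may compose $\psi_{c_n'}^n\circ\phi_{c_n'}$ with the local inverse of $T_{c_n'}^l$. This gives an inverse branch $\chi_n$ of an iterate of $T_{c_n'}$ on $B$ which sends $z_n'=z_{c_n'}$ to $c_n'$. Put $b_n=a\chi_n'(z_n')$, and note that $b_n\to0$. The normalised univalent map
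\[
\xi\mapsto\frac{\chi_n(z_n'+a\xi)-c_n'}{b_n},\qquad|\xi|<\frac{d}{4|a|},
\]
sends a point into $(J_{c_n'}-c_n')/b_n$ exactly when that point lies in $(J_{c_n'}-z_n')/a$.

Now let $k\to\infty$, choosing $n=n(k)$ sufficiently large. By continuity of the Julia set at $c_k$, the sets $(J_{c_n'}-z_n')/a$ tend to $E$. As $d/|a|\to\infty$, Koebe's theorem shows that the displayed maps tend to the identity. So $(J_{c_n'}-c_n')/b_n\to E$. By complete invariance of the Julia set,
\[
J_{c_n'}/\sqrt{b_n}=\{\zeta:\zeta^2\in(J_{c_n'}-c_n')/b_n\}\ \longrightarrow\ \{\zeta:\zeta^2\in E\}.
\]
If $n(k)$ is large enough, this sequence satisfies \eqref{conditions}, which proves (S3).
\end{proof}

\subsection{The category argument}

For $L\in\mathbb N$, let $\mathcal U_L$ be the set of $c\in\partial\mathcal M$ for which there are $z,a\in\C$ with $0<|a|<1/L$ such that $((J_c-z)/a)\cup\{\infty\}$ is at spherical Hausdorff distance less than $1/L$ from $\hat\R$. By Propositions \ref{stable} and \ref{realise}, every Misiurewicz parameter is a limit of Misiurewicz parameters in $\mathcal U_L$. By Douady's theorem, the latter are interior points of $\mathcal U_L$ relative to $\partial\mathcal M$. Thus $\mathcal U_L$ contains an open dense subset of $\partial\mathcal M$, and $\bigcap_L\mathcal U_L$ is residual. For $c$ in this intersection, some tangent of $J_c$ is a line, so $\low J_c\leq1$ by Lemma \ref{tangents}(iii).

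For each $n$, the parameters for which $T_c^n$ has an indifferent fixed point form a closed set containing no Misiurewicz parameter. Its intersection with $\partial\mathcal M$ is therefore nowhere dense in $\partial\mathcal M$. Finally, $\haus J_c=2$ on a residual subset of $\partial\mathcal M$ by \cite[Theorem B]{Sh}, and for these parameters $\low J_c\geq1$ by Theorem \ref{general}. Intersecting these residual sets completes the proof. \qed

\end{document}
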